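\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}
\numberwithin{equation}{section}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\sP}{\#{\rm P}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large \textbf{On the computational complexity of the\\[1mm]
exclusion process and the Heisenberg chain}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{abstract}
We prove that the transition probabilities of the simple exclusion
process on $\ZZ$ and the propagator of the uniform spin-$\frac12$ XXZ
chain are $\sP$-hard to compute, for all rational couplings other than
the totally asymmetric and free-fermion ones. As a consequence, the
evolution of product states in the interacting chain cannot be sampled
classically to exponential precision in polynomial time, unless the
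polynomial hierarchy collapses.
\end{abstract}

\section{Introduction}

The Bethe ansatz \cite{Bethe} gives the $N$-particle transition
probabilities of the asymmetric simple exclusion process (ASEP), and
the propagator of the XXZ chain, as a sum of $N!$ contour integrals
\cite{Sch,TW}:
\begin{equation}
  \sum_{\sigma\in S_N}\oint\!\cdots\!\oint A_\sigma(\xi)\,
  e^{tE(\xi)}\prod_{j=1}^N \xi_{\sigma(j)}^{\,x_j-y_{\sigma(j)}-1}\,
  \frac{d\xi_j}{2\pi i}\;.
  \label{eq:intro}
\end{equation}
This sum reduces to an $N\times N$ determinant for free fermions
\cite{KM} and for totally asymmetric hopping \cite{Sch}. As Tracy and
Widom point out \cite{TW}, that structure is no longer available in the
other cases. To our knowledge it has remained open whether some other
formula, or any algorithm at all, evaluates (\ref{eq:intro})
efficiently. More broadly, one may ask whether the dynamics of these
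exactly solved models is computationally easy.

The closest earlier result is due to Aaronson, Bouland, Kuperberg and
Mehraban \cite{ABKM}. They show that factorised scattering of
distinguishable particles is hard to sample when the velocities can be
tuned, special input states are supplied and intermediate measurements
are allowed. Other hardness results encode the computation in the
underlying graph, as for multi-particle quantum walks \cite{CGW} and
the six-vertex model \cite{CFX}, or use chains designed for the purpose
\cite{NW}. Certain monomial symmetric polynomials, which are wave
functions of free bosons, are hard in the algebraic model \cite{CLS}.
For interacting Bethe wave functions there are circuit and tensor
network representations \cite{Sop,SV}, whose size is exponential in
$N$.

We answer the question for the models themselves, with fixed couplings
on the homogeneous line. Let $H$ describe hard-core particles on $\ZZ$
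with hopping amplitudes $p$ and $q$ and nearest-neighbour interaction
$\gamma$, where $p,q,\gamma$ are fixed rational numbers. Positions, the
power $k$ and the number of bits $b$ are given in unary. Our results
are the following.

\begin{itemize}
\item[\textbf{A.}] \emph{Computing the matrix elements $H^k(x,y)$ is
$\sP$-hard if $pq\gamma\neq0$, and takes polynomial time otherwise.}

\item[\textbf{B.}] \emph{The same dichotomy holds for computing
$e^{tH}(x,y)$, or $e^{-itH}(x,y)$, to within $2^{-b}$, given a rational
$t\in[1,2]$. In particular the transition probabilities of the
exclusion process are $\sP$-hard whenever both jump rates are non-zero,
and the XXZ propagator is $\sP$-hard for every rational $\Delta\neq0$.}

\item[\textbf{C.}] \emph{Fix a rational $\Delta\neq0$. Prepare the
uniform XXZ chain of length $L$ in a product state, let it evolve for a
time $t\in[1,2]$, and measure all spins along the $z$ axis. If a
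classical algorithm samples the outcome to total variation distance
$2^{-b}$ in time polynomial in $b$ and the input size, then the
polynomial hierarchy collapses.}
\end{itemize}

Thus, unless every $\sP$ function is computable in polynomial time, the
two known determinantal cases are the only ones in which
(\ref{eq:intro}) is a determinant or Pfaffian of polynomial size with
efficiently computable entries. A quantum computer performs the task in
C in polynomial time \cite{BCCKS}, and its free-fermion counterpart is
classically tractable \cite{Brod}. All three statements concern exact
or exponentially accurate computation. They say nothing about additive
errors that are only polynomially small; for the exclusion process
these are reached by simulating the process.

The proof proceeds by
\textit{i)} writing the number of perfect matchings of a graph as a
Bethe sum with arbitrary one-particle weights,
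\textit{ii)} generating these weights by scattering on additional
spectator particles,
\textit{iii)} freezing the spectators through a degeneration of the
wave function,
\textit{iv)} reaching the unphysical positions that this requires by
polynomial continuation,
\textit{v)} recovering the wave function from the propagator with
distant initial data, by means of a linear difference equation, and
\textit{vi)} keeping all distances polynomial by reduction modulo small
primes.

Several tools are borrowed. Interpolation and modular reduction in
counting problems go back to Valiant \cite{Val1,Val2}. Step \textit{i)}
is in the spirit of the hardness of mixed discriminants \cite{Gur} and
of non-commutative determinants \cite{AS}. Polynomial continuation in
the positions appears in Fischer's work on monotone triangles
\cite{Fis}. The search for zeros in Section~6 adapts an argument of
Aaronson and Arkhipov \cite{AA}.

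We write $\NN=\{0,1,\dots\}$, $|x|=\sum_i x_i$ and
$\xi_\sigma=(\xi_{\sigma(1)},\xi_{\sigma(2)},\dots)$. The coefficient
of the monomial $\xi^y$ in a series $f$ is denoted by $[\xi^y]f$.

\section{Presentation of the models}

\subsection{The operator $H$}

Let $W_N=\{x\in\ZZ^N : x_1<\dots<x_N\}$, and let $n(x)$ be the number
of indices $i$ with $x_{i+1}=x_i+1$. The operator $H$ acts on functions
on $W_N$ by
\begin{equation}
  (Hu)(x)=\sum_{y}H(x,y)u(y)
  =\sum_{i=1}^N\big(p\,u(x-e_i)+q\,u(x+e_i)\big)+\gamma\,n(x)\,u(x)\;,
  \label{eq:H}
\end{equation}
where $e_i$ are the coordinate vectors and terms with an argument
outside $W_N$ are omitted. One has
\begin{equation}
  |H^k(x,y)|\le\Lambda^k\;,\qquad \Lambda=N(|p|+|q|+|\gamma|)\;.
  \label{eq:norm}
\end{equation}

A configuration $x$ consists of $N-n(x)$ clusters. Hence the exclusion
process with right and left jump rates $p$ and $q$ moves from $y$ to
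$x$ in time $t$ with probability
\begin{equation}
  e^{-(p+q)Nt}\,e^{tH}(x,y)\;,\qquad \gamma=p+q\;.
  \label{eq:asep}
\end{equation}
Likewise, in the sector with $N$ down spins,
\begin{equation}
  H_{\rm XXZ}=\frac12\sum_j\Big(\sigma^x_j\sigma^x_{j+1}
  +\sigma^y_j\sigma^y_{j+1}+\Delta(\sigma^z_j\sigma^z_{j+1}-1)\Big)
  =H-2\Delta N
  \label{eq:xxz}
\end{equation}
with $p=q=1$ and $\gamma=2\Delta$.

\subsection{Wave function and propagator}

Set
\begin{equation}
  g(\xi,\eta)=p+q\,\xi\eta-\gamma\,\xi\;,\qquad
  P(\xi_1,\dots,\xi_N)=\prod_{i<j}g(\xi_i,\xi_j)\;.
\end{equation}
The Bethe wave function is defined for every $x\in\ZZ^N$ by
\begin{equation}
  \Phi(x;\xi)=\sum_{\sigma\in S_N}\sgn(\sigma)\,P(\xi_\sigma)
  \prod_{i=1}^N\xi_{\sigma(i)}^{\,x_i}\;.
  \label{eq:Phi}
\end{equation}
Pairing the permutations that differ by the exchange of two adjacent
entries gives
\[
  p\,\Phi(\dots,a,a,\dots)+q\,\Phi(\dots,a+1,a+1,\dots)
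  =\gamma\,\Phi(\dots,a,a+1,\dots)\;.
\]
The interaction in (\ref{eq:H}) therefore replaces the omitted terms
exactly, and on $W_N$
\begin{equation}
  H\Phi=E(\xi)\,\Phi\;,\qquad E(\xi)=\sum_i\big(p\,\xi_i^{-1}+q\,\xi_i\big)\;.
  \label{eq:eigen}
\end{equation}

Assume $p\ne0$ and expand $1/P$ at $\xi=0$. We need one result of Tracy
and Widom, the case $t=0$ of \cite[Theorem 2.1]{TW}:
\begin{equation}
  [\xi^y]\,\frac{\Phi(x;\xi)}{P(\xi)}=\delta_{x,y}
  \qquad\mbox{for all } x,y\in W_N\;.
  \label{eq:TW}
\end{equation}
They prove it for jump rates with $\gamma=p+q=1$. It extends to all
parameters as follows. The left-hand side is a polynomial in
$(q/p,\gamma/p)$, and their result covers the points $(r,1+r)$ with
$r>0$. The rescaling $\xi\to s\xi$ multiplies the coefficient by a
power of $s$, which is trivial when $x=y$. So (\ref{eq:TW}) holds at
all points $(s^2r,s(1+r))$ with $r,s>0$, and this set has non-empty
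interior.

Applying powers of $H$ to (\ref{eq:TW}) and using (\ref{eq:eigen}), one
obtains the identity of formal series in $t$
\begin{equation}
  e^{tH}(x,y)=[\xi^y]\;e^{tE(\xi)}\,\frac{\Phi(x;\xi)}{P(\xi)}\;.
  \label{eq:prop}
\end{equation}

\subsection{The determinantal cases}

If $p\neq0$ and $q\gamma=0$, then
$\Phi/P=\det\big((1-\gamma\xi_j/p)^{j-i}\,\xi_j^{x_i}\big)$. Equation
(\ref{eq:prop}) becomes the known formula \cite{KM,Sch}
\begin{equation}
  e^{tH}(x,y)=\det_{1\le i,j\le N}\Big([\xi^{y_j}]\;
  (1-\gamma\xi/p)^{j-i}\,\xi^{x_i}\,e^{t(p/\xi+q\xi)}\Big)\;.
\end{equation}
The entries, and then the determinant, can be expanded to order $t^k$
in polynomial time. Transposition of $H$ exchanges $p$ and $q$, and $H$
is diagonal if $p=q=0$. This proves the polynomial-time half of A.
From now on $pq\gamma\neq0$, unless stated otherwise.

\subsection{Conventions on reductions}

Hardness is meant under polynomial-time Turing reductions. Positions
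are in unary, and rational numbers such as the $\xi_j$ are in binary.
Our starting point is Valiant's theorem that counting the perfect
matchings of a bipartite graph is $\sP$-hard \cite{Val1}.

By \emph{interpolation} we mean the recovery of all coefficients of a
one-variable polynomial, of polynomially bounded degree, from its
values at small integers. Any polynomial number of unsuitable nodes can
be skipped. The reductions below are nested to a fixed depth, so their
composition runs in polynomial time.

\section{Reduction from matchings to weighted Bethe sums}

For $\xi\in\QQ^n$ and a rational $n\times n$ matrix $a$, define
\begin{equation}
  B(a;\xi)=\sum_{\sigma\in S_n}\sgn(\sigma)\,P(\xi_\sigma)
  \prod_{i=1}^n a_{i,\sigma(i)}\;.
  \label{eq:B}
\end{equation}

\subsection{A block of four particles}

Fix distinct non-zero rationals $r,s$, so small that $g$ does not
vanish on $\{0,r,s\}^2$. This is possible because $g(0,0)=p$. Define
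non-zero numbers $\mu,\mu',\theta$ by
\begin{equation}
  \frac{P(0,0,r,s)}{P(r,0,0,s)}=\mu\;,\qquad
  \frac{P(r,s,0,0)}{P(r,0,0,s)}=\mu'\;,\qquad
  \frac{P(0,s,r,0)}{P(r,0,0,s)}=\mu\mu'\theta\;.
  \label{eq:block}
\end{equation}
These ratios describe moving $r$ to the third place, moving $s$ to the
second place, and doing both. Since $g(0,\eta)=p$, one finds
\begin{equation}
  \theta=\frac{g(r,0)\,g(s,r)}{g(s,0)\,g(r,s)}
  =1+\frac{q\gamma\,rs\,(s-r)}{g(s,0)\,g(r,s)}\neq1\;.
  \label{eq:theta}
\end{equation}

\subsection{The sum attached to a graph}

Let $G$ be a bipartite graph without isolated vertices, with parts $U$
and $V$ of $m$ vertices each. We index $\xi$ by an ordered set of
slots. It begins with one slot for each vertex, with value $0$. For
each edge $e$ it then has a block of four consecutive slots
$e_1,e_2,e_3,e_4$, with values $r,0,0,s$.

Put $a_{ii}=1$ for every slot. For each edge $e=(u,v)$, with $u\in U$
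and $v\in V$, put
\begin{equation}
\begin{array}{ll}
  \displaystyle a_{u,e_3}=-\frac1{\mu\deg u}\;,\qquad &
  a_{e_3,e_1}=a_{e_1,u}=1\;,\\[4mm]
  \displaystyle a_{v,e_2}=-\frac1{\mu'\deg v}\;,\qquad &
  a_{e_2,e_4}=a_{e_4,v}=1\;.
\end{array}
\end{equation}
All other entries are zero.

The off-diagonal entries form a directed graph in which each vertex of
$G$ carries one oriented triangle per incident edge. Triangles at the
same vertex share only that vertex, and triangles at different vertices
are disjoint. A permutation $\sigma$ contributing to (\ref{eq:B}) is
therefore obtained by letting each vertex choose at most one incident
edge. It is a product of $3$-cycles, so $\sgn(\sigma)=1$.

In $\xi_\sigma$ the vertex slots still have the value $0$. The block of
$e=(u,v)$ reads $(r,0,0,s)$, $(0,0,r,s)$, $(r,s,0,0)$ or $(0,s,r,0)$,
according as $e$ is chosen by neither end, by $u$ only, by $v$ only, or
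by both. The content of each block is unchanged, so the only factors of
$P$ that vary with $\sigma$ are those internal to a block. By
(\ref{eq:block}),
\begin{equation}
  \frac{B(a;\xi)}{P(\xi)}=\sum_{\rm choices}\;
  \prod_{w\ {\rm chooses}}\frac{-1}{\deg w}\;
  \prod_{e\ {\rm chosen\ twice}}\big(1+(\theta-1)\big)\;.
\end{equation}
Expand the last product. The edges from which $\theta-1$ is taken form
a matching $M$. For fixed $M$, the vertices not covered by $M$ choose
freely, and each contributes the factor $1-\deg w/\deg w=0$. Only
perfect matchings survive, and
\begin{equation}
  B(a;\xi)=\frac{P(\xi)\,(\theta-1)^m}{\prod_w\deg w}\;
  \#\{\mbox{perfect matchings of }G\}\;.
\end{equation}
The prefactor is explicit, and it is non-zero by (\ref{eq:theta}).
Hence \emph{the evaluation of $B$ is $\sP$-hard.}

\section{Reduction to the wave function}

We pass from $B$ to $\Phi$ through partial antisymmetrisations. For
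$A\subset\{1,\dots,N\}$, let $S(A)$ be the group of permutations fixing
every index outside $A$, and put
\begin{equation}
  \Phi_A(\xi)=\sum_{\sigma\in S(A)}\sgn(\sigma)\,P(\xi_\sigma)\;.
\end{equation}
The indices in $A$ are called active, and the others spectators.

\subsection{Weights produced by spectators}

Write $\xi^*=p/(\gamma-q\xi)$. Direct substitution gives
\begin{gather}
  g(\xi^*,\eta)=\frac{pq\,(\eta-\xi)}{\gamma-q\xi}\;,\qquad
  g(\xi^*,\eta^*)=\frac{pq\;g(\xi,\eta)}{(\gamma-q\xi)(\gamma-q\eta)}\;,
  \label{eq:star1}\\
  g(\xi,\eta^*)=\frac{(p-\gamma\xi)(\gamma-q\eta)+pq\,\xi}{\gamma-q\eta}\;.
  \label{eq:star2}
\end{gather}
Call $(a;\xi)$ generic if the $\xi_j$ are distinct and none of the
numbers
\[
  a_{jk}\;,\qquad \gamma-q\xi_j\;,\qquad g(\xi_j,\xi_k)\;,\qquad
  (p-\gamma\xi_j)(\gamma-q\xi_k)+pq\,\xi_j
\]
vanishes, for $1\le j,k\le n$. On the line
$(a_{jk}+\varepsilon\,;\,\xi_j+j\varepsilon)$ each condition excludes
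at most two values of $\varepsilon$, because $q\gamma\neq0$. On this
line $B$ is a polynomial of degree at most $n^2$. By interpolation, it
suffices to evaluate $B$ at generic points.

Take $N=n(n+1)$ variables, in the order
\begin{equation}
  \eta_{11},\dots,\eta_{1n},\;\xi_1,\;
  \eta_{21},\dots,\eta_{2n},\;\xi_2,\;\dots,\;
  \eta_{n1},\dots,\eta_{nn},\;\xi_n\;.
\end{equation}
The $\xi_j$ are active, and the spectators are
$\eta_{lk}=\xi_k^*+\delta f_{lk}$ with rational $f_{lk}$ to be chosen.
Then
\begin{equation}
  \Phi_A=C(\delta)\sum_{\sigma\in S_n}\sgn(\sigma)P(\xi_\sigma)
  \prod_{i=1}^n\Big(\prod_{l\le i}\prod_k g(\eta_{lk},\xi_{\sigma(i)})
  \prod_{l>i}\prod_k g(\xi_{\sigma(i)},\eta_{lk})\Big),
\end{equation}
where $C(\delta)$ collects the factors involving two spectators. Since
$g(\xi_j^*,\xi_j)=0$, we have
\[
  \prod_k g(\eta_{lk},\xi_j)=\delta f_{lj}\,\alpha_j+O(\delta^2)\;,\qquad
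  \prod_k g(\xi_j,\eta_{lk})=\beta_j+O(\delta)\;,
\]
with
\[
  \alpha_j=(q\xi_j-\gamma)\prod_{k\neq j}g(\xi_k^*,\xi_j)\;,\qquad
  \beta_j=\prod_k g(\xi_j,\xi_k^*)\;.
\]
At a generic point, (\ref{eq:star1}) and (\ref{eq:star2}) show that
$\alpha_j$, $\beta_j$ and $C(0)$ are non-zero. We may then solve
\begin{equation}
  \alpha_j^{\,i}\,\beta_j^{\,n-i}\,f_{1j}f_{2j}\cdots f_{ij}=a_{ij}
\end{equation}
successively for the $f_{ij}$. With this choice,
\begin{equation}
  \Phi_A=\delta^{n(n+1)/2}\,\big(C(0)\,B(a;\xi)+O(\delta)\big)\;.
\end{equation}
The left-hand side is a polynomial in $\delta$ of degree at most
$N(N-1)$. Interpolation thus reduces $B$ to $\Phi_A$.

\subsection{Freezing the spectators}

Let now $A$ and $\xi\in\QQ^N$ be arbitrary. After an interpolation
along $\xi+\varepsilon(1,\dots,1)$, we may assume that no $\xi_j$
vanishes. Give the active indices the level $h_i=0$, and give the
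spectators distinct levels $h_i\in\{1,\dots,N\}$. Put
\begin{equation}
  x_i=N^3(N-h_i)\;,\qquad \xi_j(\delta)=\delta^{h_j}\xi_j\;.
\end{equation}
In $\Phi(x;\xi(\delta))$, the monomial attached to $\sigma$ contains
$\delta$ to the power
\begin{equation}
  \sum_i x_i\,h_{\sigma(i)}=\sum_i x_i\,h_i
  +\frac{N^3}{2}\sum_i\big(h_i-h_{\sigma(i)}\big)^2\;.
\end{equation}
The last term is zero for $\sigma\in S(A)$, and at least $N^3$
otherwise. Moreover $x_i$ is constant on $A$. Consequently
\begin{equation}
  \Phi(x;\xi(\delta))=\prod_i\xi_i(\delta)^{x_i}\;
  \Big(\Phi_A(\xi(\delta))+O(\delta^{N^3})\Big)\;.
\end{equation}
The polynomial $\Phi_A(\xi(\delta))$ has degree at most
$N^2(N-1)<N^3$. It is therefore found in full by interpolating the
left-hand side, and can then be evaluated at $\delta=1$. This reduces
$\Phi_A$ to $\Phi(x;\xi)$ with $x\in\NN^N$ of polynomial size.

\subsection{Ordering the positions}

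The positions just used are neither distinct nor increasing. For
$x\in\NN^N$ and $\tau\in\NN$, put
\begin{equation}
  x_i^{\tau}=x_i+i\tau\;,\qquad \xi_j^{\delta}=1+\delta(\xi_j-1)\;,
\end{equation}
and expand
\begin{equation}
  \Phi(x^\tau;\xi^\delta)=\sum_{\nu\ge0}\phi_\nu(\tau)\,\delta^\nu\;.
\end{equation}
By the binomial theorem applied to (\ref{eq:Phi}), $\phi_\nu$ is a
polynomial in $\tau$ of degree at most $\nu$.

For $\tau>\max_i x_i$ the point $x^\tau$ lies in $W_N$. For such
$\tau$, interpolation in $\delta$ gives $\phi_\nu(\tau)$ from values of
$\Phi$ at physical positions. Interpolation in $\tau$ then gives
$\phi_\nu(0)$. Finally, the total degree of $\Phi(x;\cdot)$ is at most
\begin{equation}
  D=|x|+N^2\;,
  \label{eq:D}
\end{equation}
so that $\Phi(x;\xi)=\sum_{\nu\le D}\phi_\nu(0)$.

Combining the three steps with Section~3, we conclude that \emph{the
evaluation of $\Phi(x;\xi)$, for $0\le x_1<\dots<x_N$ in unary and
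$\xi\in\QQ^N$, is $\sP$-hard.}

\section{Reduction to the propagator}

The propagator has no spectral parameters among its arguments. We shall
recover them from the distances travelled by the particles. Fix
$x\in W_N$ with $x_1\ge0$, let $D$ be as in (\ref{eq:D}), and write
\begin{equation}
  \frac{\Phi(x;\xi)}{P(\xi)}=\sum_{m\in\NN^N}c_m\,\xi^m\;,\qquad
  c_m\in\ZZ[p^{\pm1},q,\gamma]\;.
\end{equation}

\subsection{The linear difference equation}

The one-particle propagator $w_d(t)$ is defined by
$e^{t(p/\xi+q\xi)}=\sum_{d\in\ZZ}w_d\,\xi^{-d}$. For $d\ge0$,
\begin{equation}
  w_d=\sum_{j\ge0}\frac{p^{d+j}q^{j}\,t^{d+2j}}{j!\,(d+j)!}\;.
\end{equation}
Applying $\xi\,\partial_\xi$ to the generating function gives
\begin{equation}
  d\,w_d=t\,(p\,w_{d-1}-q\,w_{d+1})\;.
\end{equation}
For $d\ge1$ the ratio $\rho_d=w_d/w_{d-1}$ belongs to $t\,\QQ[[t]]$ and
satisfies
\begin{equation}
  \rho_d=\frac td\,\big(p-q\,\rho_d\,\rho_{d+1}\big)\;.
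  \label{eq:rho}
\end{equation}
Let $z(u)=pu+\cdots\in\ZZ[p,q][[u]]$ solve the corresponding equation
with constant coefficients:
\begin{equation}
  z=u\,(p-q\,z^2)\;,\qquad\mbox{that is,}\qquad u(z)=\frac{z}{p-qz^2}\;.
  \label{eq:z}
\end{equation}
Induction on $k$ in (\ref{eq:rho}) and (\ref{eq:z}) gives two
properties.
\begin{itemize}
\item The coefficient $[t^k]\rho_d$ is given by a homogeneous
polynomial of degree $k$, independent of $d$, in the quantities
$1/d,\dots,1/(d+k-1)$.
\item When all these quantities are replaced by $u$, this polynomial
becomes the term of degree $k$ of $z(u)$.
\end{itemize}

\subsection{Distant initial data}

Let $d_1>\dots>d_N\ge1$ be integers, so that $-d\in W_N$. By
(\ref{eq:prop}), $e^{tH}(x,-d)=\sum_m c_m\prod_i w_{d_i+m_i}$. Hence
\begin{equation}
  \frac{e^{tH}(x,-d)}{\prod_i w_{d_i}}
  =\sum_m c_m\prod_{i=1}^N\rho_{d_i+1}\,\rho_{d_i+2}\cdots\rho_{d_i+m_i}
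  \equiv\sum_{\nu\ge0}R_\nu(d)\,t^\nu\;.
  \label{eq:R}
\end{equation}
By division of series, $R_\nu(d)$ is computable from the numbers
$H^k(x,-d)$ with $k\le|d|+\nu$. We compare it with the homogeneous
component $F_\nu$ of degree $\nu$ of
\begin{equation}
  F(u_1,\dots,u_N)=\sum_m c_m\prod_i z(u_i)^{m_i}\;.
\end{equation}
By the two properties above, $R_\nu(d)$ is a homogeneous polynomial of
degree $\nu$ in the quantities $1/(d_i+j)$, $1\le j\le\nu$. It becomes
$F_\nu(u)$ when every $1/(d_i+j)$ is replaced by $u_i$. For positive
integers $\lambda$, the expression
\begin{equation}
  R_\nu(\lambda d)\,\prod_{i=1}^N\prod_{j=1}^{\nu}(\lambda d_i+j)^\nu
\end{equation}
is therefore a polynomial in $\lambda$ of degree at most $N\nu^2-\nu$,
and its coefficient in that degree is
\[
  (d_1\cdots d_N)^{\nu^2}\,F_\nu(1/d_1,\dots,1/d_N)\;.
\]
Interpolating in $\lambda$, we obtain from polynomially many matrix
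elements of powers of $H$ the exact value of
$F_{\le D}=\sum_{\nu\le D}F_\nu$ at $(1/d_1,\dots,1/d_N)$, provided
that the $d_i$ are of polynomial size.

\subsection{Reduction modulo small primes}

Let $\xi\in\QQ^N$ be given in binary. Take a prime $\ell>D^2+N$ which
divides neither the numerator of $p$ nor any denominator of
$p,q,\gamma,\xi_1,\dots,\xi_N$. The series $F$, $z(u)$ and $u(z)$ can
then be reduced modulo $\ell$.

Every point of $(\FF_\ell^\times)^N$ is the reduction of some
$(1/d_1,\dots,1/d_N)$ with $N\ell\ge d_1>\dots>d_N\ge1$. We can thus
evaluate $F_{\le D}$ on $(\FF_\ell^\times)^N$. A line of direction
$(1,\dots,1)$ has at least $\ell-N>D$ points in this set, so
interpolation extends the evaluation to all of $\FF_\ell^N$.

Let $\bar u$ be the Taylor polynomial of order $D$ of $u(z)$, and put
\begin{equation}
  f(\delta)=F_{\le D}\big(\bar u(\delta\xi_1),\dots,\bar u(\delta\xi_N)\big)\;.
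\end{equation}
This polynomial has degree at most $D^2<\ell$, so it is found modulo
$\ell$ by interpolation. Since $z(u)$ and $u(z)$ are inverse series,
\begin{equation}
  \Phi(x;\delta\xi)\equiv P(\delta\xi)\,f(\delta)\pmod{\delta^{D+1}}\;.
\end{equation}
The left-hand side has degree at most $D$ in $\delta$. Truncating the
right-hand side and setting $\delta=1$ gives $\Phi(x;\xi)$ modulo
$\ell$.

Let $Q$ be a common denominator of $p,q,\gamma,\xi_1,\dots,\xi_N$. By
(\ref{eq:Phi}), $Q^{3D}\Phi(x;\xi)$ is an integer of polynomial bit
length. The Chinese remainder theorem determines it from polynomially
many admissible primes $\ell$, which can be taken of polynomial size.

The problem of Section~4 is thereby reduced to the computation of
$H^k(x,y)$. \emph{This completes the proof of A.}

\medskip

The symmetric case has an elementary formulation. Let $T$ be the sum of
the $L-1$ adjacent transpositions, acting on binary words of length $L$
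with $N$ ones. Away from the ends, $T=H+L-1-2N$ with $p=q=1$ and
$\gamma=2$. After padding two words with $k$ zeros on each side, we
obtain $H^k$ from $T^0,\dots,T^k$ by the binomial theorem. Thus
\emph{counting the sequences of $k$ adjacent transpositions which carry
one binary word to another is $\sP$-complete.}

\subsection{Finite times}

Let $\omega=1$ or $\omega=-i$. By (\ref{eq:norm}), for $K\ge4\Lambda$
the function $e^{\omega tH}(x,y)$ differs on $[1,2]$ from its Taylor
polynomial of order $K$ at $0$ by at most
\begin{equation}
  \epsilon_K=\frac{2\,(2\Lambda)^{K+1}}{(K+1)!}\;.
\end{equation}
When $pq\gamma=0$, this gives the polynomial-time half of B.

Conversely, suppose that the function is known to within $2^{-b}$ at
the nodes $t_j=1+j/K$, $0\le j\le K$. The coefficients of the $j$-th
Lagrange polynomial of these nodes are bounded by
$3^KK^K/(j!\,(K-j)!)$. The sum of these bounds is
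$(6K)^K/K!\le17^K$. For $k\le K$, interpolation therefore gives
$\omega^kH^k(x,y)/k!$ with an error of at most
\begin{equation}
  17^K\,(2^{-b}+\epsilon_K)\;.
\end{equation}
If $Q_0$ is a common denominator of $p,q,\gamma$, then
$Q_0^k\,H^k(x,y)$ is an integer. Choosing first $K$ and then $b$
polynomially large makes the error smaller than $1/(2\,k!\,Q_0^k)$, and
rounding gives $H^k(x,y)$ exactly.

The scalar factors arising from (\ref{eq:asep}) and (\ref{eq:xxz}) are
explicit, and removing them costs $O(N)$ bits of precision. \emph{This
proves B.}

\section{Reduction to sampling}

Fix a rational $\Delta\ne0$, and let $H_L$ be the Hamiltonian
(\ref{eq:xxz}) with the sum restricted to $1\le j<L$. For a basis state
$x$ with $N$ down spins, and vectors $v_j\in{\mathbb C}^2$, put
\begin{equation}
  {\cal A}(v_1,\dots,v_L)=
  \langle x|\,e^{-itH_L}\,|v_1\otimes\dots\otimes v_L\rangle\;.
\end{equation}
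This form is multilinear, and $|{\cal A}|\le\prod_j\|v_j\|$. The
outcome $x$ has probability $|{\cal A}|^2/\prod_j\|v_j\|^2$. The input
of the sampler consists of $t$, $b$ and non-zero vectors
$v_j\in\QQ(i)^2$.

Suppose that the sampler in C exists. By Stockmeyer's theorem
\cite{Sto}, the probability that a randomised polynomial-time algorithm
gives a prescribed output can be estimated within a factor $2$, with
exponentially small failure probability, in randomised polynomial time
with an NP oracle. Taking square roots, we obtain in this model
estimates $\widetilde{\cal A}$ such that
\begin{equation}
  \tfrac12|{\cal A}|-\eta\;\le\;\widetilde{\cal A}\;\le\;2|{\cal A}|+\eta\;,
  \label{eq:est}
\end{equation}
at a cost polynomial in the input size and in $\log(1/\eta)$. The same
holds for vectors of at most exponential norm which are computable to
any precision in polynomial time, since rounding errors can be absorbed
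in $\eta$. We show that such estimates determine the propagator.

\subsection{A reference state}

Given $x,y\in W_N$ and an integer $K$, translate $x$ and $y$ and choose
$L$ so that all their coordinates lie in $[K+1,L-K]$. Let $\zeta$ solve
$\zeta+\zeta^{-1}=2\Delta$, and set
\begin{equation}
  \kappa=|\zeta|+|\zeta|^{-1}+2|\Delta|\;,\qquad
  \tau_K=\sum_{k>K}\frac{(2\kappa N)^k}{k!}\;.
\end{equation}
The rows of $H_L$ and $H_{\rm XXZ}$ agree at every configuration
contained in $[2,L-1]$, and all their absolute row sums are at most
$\kappa N$. The $(x,y)$ elements of their first $K$ powers therefore
agree. If $s_1\otimes\dots\otimes s_L$ is the basis state $y$, we get
\begin{equation}
  \big|{\cal A}(s_1,\dots,s_L)-e^{-itH_{\rm XXZ}}(x,y)\big|\le2\tau_K\;.
  \label{eq:finite}
\end{equation}

As a reference we use the kink, or spin helix, product state (see
\cite{ASW}), with factors
$|\!\uparrow\rangle+\zeta^j|\!\downarrow\rangle$. Its components are
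$\psi(x')=\zeta^{|x'|}$. Equations (\ref{eq:H}) and (\ref{eq:xxz}) give
$H_{\rm XXZ}\psi=0$ on the infinite line. Hence $(H_L^k\psi)(x)=0$ for
$1\le k\le K$. Conjugating $H_L$ by the diagonal matrix $\psi$ shows
also that $|(H_L^k\psi)(x)|\le(\kappa N)^k|\psi(x)|$ for all $k$. If
$v_j$ now denote the normalised factors of this state, then
\begin{equation}
  {\cal A}_0\equiv{\cal A}(v_1,\dots,v_L)
  =\frac{\zeta^{|x|}\,(1+\chi)}{\prod_j(1+|\zeta|^{2j})^{1/2}}\;,
  \qquad|\chi|\le\tau_K\;.
  \label{eq:ref}
\end{equation}
For $\tau_K\le\frac12$ this provides an explicit lower bound
$|{\cal A}_0|\ge\alpha$, with $\log(1/\alpha)=O(L^2)$.

\subsection{Ratios of amplitudes}

Fix a rational $\varepsilon$ with $0<\varepsilon\le1/(2L)$. We replace
the $v_j$ one at a time by $s_j'=s_j+\varepsilon_jv_j$, where
$\varepsilon_j=\pm\varepsilon$. Put
\[
  {\cal A}_j={\cal A}(s_1',\dots,s_j',v_{j+1},\dots,v_L)\;,\qquad
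  \alpha_j=\alpha\,(\varepsilon/2)^j\;,
\]
and assume inductively that $|{\cal A}_{j-1}|\ge\alpha_{j-1}$. By
linearity,
\begin{equation}
  {\cal A}(s_1',\dots,s_{j-1}',\,s_j+c\,v_j,\,v_{j+1},\dots,v_L)
  ={\cal A}_{j-1}\,(c-c_j)
  \label{eq:line}
\end{equation}
for some complex number $c_j$. Setting $c=0$ shows that
$|c_j|\le2/\alpha_{j-1}$.

Suppose that $c_j$ is known to lie in a disc of radius $R$. Cover the
disc by a square grid of mesh $R/20$, which has a bounded number of
points. Estimate the modulus of (\ref{eq:line}) at each of them, with
$\eta\le\alpha_{j-1}R/20$, and let $c$ be a point where the estimate is
smallest. Some grid point lies within $R/20$ of $c_j$, so
(\ref{eq:est}) gives
\begin{equation}
  \frac12\,|c-c_j|-\frac R{20}\;\le\;\frac{2R}{20}+\frac R{20}\;.
\end{equation}
Thus $|c-c_j|<R/2$. By iteration, $c_j$ is located to any polynomial
number of bits.

Once its error is below $\varepsilon/2$, choose for $\varepsilon_j$
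whichever of $\pm\varepsilon$ is farther from the computed value. Then
$|\varepsilon_j-c_j|\ge\varepsilon/2$, and
${\cal A}_j={\cal A}_{j-1}(\varepsilon_j-c_j)$ satisfies the induction
hypothesis. After $L$ steps,
\begin{equation}
  {\cal A}_L={\cal A}_0\prod_{j=1}^L(\varepsilon_j-c_j)\;,\qquad
  \big|{\cal A}_L-{\cal A}(s_1,\dots,s_L)\big|
  \le(1+\varepsilon)^L-1\le2L\varepsilon\;.
\end{equation}
Each factor $\varepsilon_j-c_j$ can be computed with relative error at
most $\varepsilon$. By (\ref{eq:ref}), ${\cal A}_0$ is known with
relative error $O(\tau_K)$. Since $|{\cal A}_L|\le2$, equation
(\ref{eq:finite}) now gives $e^{-itH_{\rm XXZ}}(x,y)$ with an absolute
error $O(L\varepsilon+\tau_K)$. For any prescribed $b$, this is below
$2^{-b}$ when $K$ and $\log(1/\varepsilon)$ are polynomially large.

By B, we conclude that
${\rm P}^{\sP}\subset{\rm BPP}^{\rm NP}$. Toda's theorem
${\rm PH}\subset{\rm P}^{\sP}$ \cite{Toda} then collapses the
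polynomial hierarchy to its third level. \emph{This proves C.}

\end{document}
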